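\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uE}{\underline{E}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ucd}{\operatorname{\underline{cd}}}
\newcommand{\ugd}{\operatorname{\underline{gd}}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Virtual dimension two and Bredon dimension four]{A group of virtual cohomological dimension two and Bredon dimension four}
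\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uE G$ denote the classifying space for proper actions of a group $G$. A virtually torsion-free group $G$ of virtual cohomological dimension $2$ is constructed for which the least dimension of a model for $\uE G$ is $4$. There is a cocompact model of this dimension. Hence the Eilenberg--Ganea bound in dimension two does not extend to proper actions, and the Bredon cohomological dimension is not bounded by $2\vcd G-1$. Taking products, we get groups of virtual dimension $2m$ and Bredon dimension $4m$ for all $m$. The proof uses transfer maps to cancel the two top layers of cells of a four-dimensional fundamental domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a torsion-free group $\Gamma$, the size of a classifying space is governed by the cohomological dimension. The classical theorem of Eilenberg and Ganea provides a contractible free $\Gamma$-complex of dimension at most
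$$
\max\{\cd\Gamma,\,3\}.
$$
For a group $G$ with torsion, the corresponding space is the \emph{classifying space for proper actions} $\uE G$. This is a $G$-CW complex with finite stabilizers in which every finite subgroup has a contractible fixed point set. In this paper we study how far its dimension can exceed that of a torsion-free subgroup of finite index.

We begin with some notation. If $G$ has a torsion-free subgroup $\Gamma$ of finite index, then $\vcd G=\cd\Gamma$. We write $\ugd G$ for the least dimension of a model for $\uE G$, and $\ucd G$ for the \emph{Bredon cohomological dimension}, the top degree in which $\uE G$ has nonzero Bredon cohomology for some coefficient system. One has
\begin{equation}\label{chain}
\vcd G\le \ucd G\le \ugd G .
\end{equation}
The first two numbers differ only in the coefficients that are allowed: by a theorem of Mart\'inez-P\'erez and Nucinkis \cite{mpn}, restricting to Mackey functors, that is, to coefficient systems with transfers, turns $\ucd G$ into $\vcd G$.

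Brown \cite{brown} asked whether equality holds in \eqref{chain}. It does when $\vcd G=1$, because $G$ then acts properly on a tree \cite{dunwoody}. Leary and Nucinkis \cite{ln} gave the first counterexamples, with $\vcd G\le 3m$ and $\ugd G\ge 4m$, and others were found in \cite{mp,dp}. Leary and Petrosyan \cite{lp} then constructed groups with a cocompact $\uE G$ such that
$$
\vcd G=2m,\qquad \ucd G=3m .
$$
We know of no published example with a larger ratio. In the other direction, L\"uck's upper bound \cite{luck} involves the length of chains of finite subgroups, and no bound in terms of $\vcd G$ alone is known. Questions of this kind are closely tied to the conjecture of Kropholler and Mislin; see \cite{km} and \cite[Section~4]{gn}.

Thus the first case to decide is that of virtual dimension two. Here $\Gamma$ has a classifying space of dimension at most three, and so do the examples of \cite{lp}. Does every group with $\vcd G=2$ have a three-dimensional $\uE G$? We show that the answer is negative. More precisely, we prove in Theorem~\ref{main} that:
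\begin{enumerate}[(i)]
\item there is a virtually torsion-free group $G$, with a cocompact four-dimensional model for $\uE G$, such that
$$
\vcd G=2,\qquad \ucd G=\ugd G=4;
$$
\item for every $m\ge1$ there is a virtually torsion-free group $G_m$, with a cocompact model for $\uE G_m$, such that $\vcd G_m=2m$ and $\ucd G_m=4m$.
\end{enumerate}
In particular the inequality $\ucd G\le 2\vcd G-1$, which is an equality for infinite virtually free groups and for the smallest groups of \cite{lp}, fails in every positive even virtual dimension. We do not decide whether $\ucd G$ is bounded by some function of $\vcd G$, and we do not settle the Kropholler--Mislin conjecture.

Our strategy is to let $G$ act with a strict fundamental domain that is a $4$-ball with some pieces of lower dimension attached. Every boundary point of the ball has a nontrivial stabilizer, and this forces $\ucd G=4$, by the argument with the singular set used in \cite{dmp,lp}. The homology of $\Gamma$, on the other hand, is computed with the coefficient systems $H\mapsto M_H$ of coinvariants, and these have transfers. A $3$-face of the ball can then be cancelled against a few of its own faces, provided the norm elements of their stabilizers generate the unit ideal. We construct a ball whose $3$-faces can all be cancelled in this way, one after another.

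In Section~2 we produce the finite groups that are needed, and in Section~3 the triangulated $3$-sphere dual to the boundary of the ball. In Section~4 we define $G$. As in \cite{lp}, it is a semidirect product of a right-angled Coxeter group with a group permuting the generators. In our case the latter group is infinite, so that $G$ is a graph-wreath product in the sense of \cite{kma}. In Section~5 we identify $\uE G$, and in Section~6 we compute the two dimensions.

\section{Separating families of subgroups}

In this section we introduce the cancellation property and construct finite groups which have it but satisfy no unnecessary short relations.

For a finite group $R$ we write $N_R=\sum_{g\in R}g$, and $M_R$ for the coinvariants of a left $R$-module $M$. If a group is generated by a given family of subgroups, the \emph{length} of an element is the least number of factors from these subgroups needed to write it. Subgroups of an abelian group are \emph{independent} if their sum is direct. Throughout the paper we fix
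$$
\ell=1000 .
$$

\begin{definition}
Finite subgroups $R_1,\dots,R_n$ of a group $E$ form a \emph{separating family} if $1=\sum_i\alpha_iN_{R_i}$ for some $\alpha_i\in\Z E$.
\end{definition}

Identities of this type are known as norm relations; see \cite{bfhp}.

\begin{lemma}\label{inject}
If $R_1,\dots,R_n$ is a separating family in $E$, then $M\to\bigoplus_iM_{R_i}$ is injective for every $E$-module $M$.
\end{lemma}

\begin{proof}
The transfers $N_{R_i}\colon M_{R_i}\to M$ give the left inverse $\sum_i\alpha_iN_{R_i}$.
\end{proof}

\begin{example}\label{abelian}
Let $E$ be finite abelian, and suppose that every complex character of $E$ is trivial on some $R_i$. Then every character kills $\prod_i(|R_i|-N_{R_i})$, so this product is zero. Hence
\begin{equation}\label{normideal}
\prod_i|R_i|\in\sum_i\Z E\cdot N_{R_i}.
\end{equation}
This applies to the subgroups of order $p$ in $(\Z/p)^2$. Using it for $p=2$ and $p=3$, we see that the seven subgroups of prime order in
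$$
F=(\Z/6)^2
$$
form a separating family.
\end{example}

The next lemma is a variant of the Gilbert--Varshamov argument from coding theory.

\begin{lemma}\label{code}
Let $R$ be a nontrivial finite abelian group. There is a finite abelian group generated by subgroups $R_1,\dots,R_n$ isomorphic to $R$, with $n>\ell$ of any prescribed parity, such that any $\ell$ of the $R_i$ are independent and \eqref{normideal} holds.
\end{lemma}

\begin{proof}
Let $d$ be large and let $n$ be $d^2$ or $d^2+1$. Choose homomorphisms $f_1,\dots,f_n\colon R\to R^d$ independently and uniformly at random.

For a character $\chi$ of $R^d$, the character $\chi f_i$ is uniformly distributed on a subgroup of the dual of $R$. It is therefore trivial with probability at least $1/|R|$. So the probability that some $\chi$ is nontrivial on every $f_i(R)$ is at most $|R|^d(1-1/|R|)^n$.

For a nonzero $(g_i)\in R^n$, the $d$ coordinates of $\sum_if_i(g_i)$ are independent, and each is uniformly distributed on a nontrivial subgroup of $R$. So the probability that this sum vanishes for some nonzero $(g_i)$ with at most $\ell$ nonzero entries is at most $(n|R|)^\ell2^{-d}$.

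Both bounds tend to $0$ as $d\to\infty$. For a choice that avoids both events, take $R_i=f_i(R)$ and apply Example~\ref{abelian}.
\end{proof}

\begin{proposition}\label{cablegroup}
There is a finite abelian group $E$, generated by a separating family $R_1,\dots,R_n$, with the following properties.
\begin{enumerate}[(i)]
\item Each $R_i$ is generated by a separating family $C_{i,1},\dots,C_{i,n_i}$ of subgroups of prime order, and $n_i$ is odd.
\item Any $\ell$ of the subgroups $C_{i,k}$ of $E$ are independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{code} to $\Z/2$ and to $\Z/3$ with opposite parities, and let $R$ be the product of the two resulting groups. By \eqref{normideal}, its distinguished cyclic subgroups form a separating family. Apply the lemma again to $R$ to obtain a group $E'$. Construct $E''$ in the same way from the primes $5$ and $7$. Put $E=E'\times E''$, and let the $R_i$ be the distinguished subgroups of both factors. Their norms generate an ideal that contains a divisor of a power of $6$ and a divisor of a power of $35$, so they form a separating family. Property (ii) follows from the independence at the two stages.
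\end{proof}

We also need a family which is far from commutative. Let
$$
P=\langle q_1\rangle*\langle q_2\rangle*\langle q_3\rangle*\langle q_4\rangle,
$$
where $q_1,q_2,q_3$ have order $2$ and $q_4$ has order $3$.

\begin{lemma}\label{Q}
There is a finite quotient $Q$ of $P$ in which no nontrivial element of length at most $\ell$ dies, and in which the four subgroups $\langle q_k\rangle$ form a separating family.
\end{lemma}

\begin{proof}
Let $PSL_2(\Z)=\Z/2*\Z/3$ act on seven points through the permutations $(34)(67)$ and $(123)(456)$. The quotient of the Bass--Serre tree by a point stabilizer is a tree, whose nontrivial vertex groups have orders $2,2,2,3$. Thus $P$ embeds in $PSL_2(\Z)$.

Reduction modulo a large prime $p$ is injective on any given finite subset of $P$. The subgroup $\Phi=\langle q_1q_2,q_1q_3\rangle$ is free of rank two, so for large $p$ its image has more than $60$ elements and is not metabelian. By Dickson's theorem \cite[II.8.27]{huppert}, every proper subgroup of $Q=PSL_2(\F_p)$ is metabelian or has order at most $60$. Hence $\Phi$ maps onto $Q$.

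Let $e$ be the class of $1$ in $\Z Q/\sum_k\Z Q\cdot N_{\langle q_k\rangle}$. Then $q_ke=-e$ for $k\le3$, so $e$ is fixed by $\Phi$, and therefore by $Q$. The relations $N_{\langle q_k\rangle}e=0$ now read $2e=3e=0$. Thus $e=0$.
\end{proof}

\section{A triangulation of the three-sphere}

In this section we construct a flag triangulation $L$ of $S^3$ with vertex set $V=V_0\sqcup V_1$. It has the form of an open book. The set $V_0$ spans a graph $\Theta$, which consists of a cycle $Z$, the \emph{binding}, and of \emph{page vertices}, each joined to some vertices of $Z$. Each $w\in V_0$ will carry a group $C_w$ of prime order. Most vertices $v$ will come with a set $B_v$ of four neighbours, which will be used to cancel $v$.

To \emph{give children} to a vertex $v$ means to add four new vertices joined to $v$, carrying the groups $\langle q_1\rangle,\dots,\langle q_4\rangle$, and to let $B_v$ be the set of these four. Children of binding vertices are page vertices, and conversely.

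Let $r$ be a large prime. All constants below are independent of $r$.

\medskip
\noindent\emph{Step 1: hubs and anchors.}
A \emph{hub} is a line in $\F_r^4$ parallel to a coordinate axis. Hubs are binding vertices, and a hub in the $k$th direction carries the group $\langle q_k\rangle$. Give children to every hub, and then give children to these children. The grandchildren of the hubs are called \emph{anchors}. Join each anchor $u$ to a set $A_u$ of seven new page vertices, carrying the seven subgroups of prime order in $F$.

\medskip
\noindent\emph{Step 2: cables.}
Enumerate the anchors as $u_1,u_2,\dots$. For any two consecutive anchors $u,u'$ and all $a\in A_u$, $a'\in A_{u'}$, add a \emph{cable} from $a$ to $a'$. In the notation of Proposition~\ref{cablegroup}, this consists of $n$ paths from $a$ to $a'$. The $i$th path has $n_i$ new interior vertices, carrying the groups $C_{i,1},\dots,C_{i,n_i}$. Since $n_i$ is odd, we can let binding and page vertices alternate along each path. Let $\theta$ be the set of all vertices of all cables, including their ends. Give children to the interior page vertices of the cables.

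\medskip
\noindent\emph{Step 3: the binding.}
So far there are $O(r^3)$ vertices and their degrees are bounded. Thus each binding vertex shares a neighbour with at most $\delta$ others, for a constant $\delta$, and no two hubs share a neighbour. Put $t=3\delta+10$, and partition $\F_r$ into sets $O_i$, $i\in\Z/t$, of size at least $\lfloor r/t\rfloor$.

We distribute the binding vertices among \emph{segments} $Z_i$, $i\in\Z/t$. On a hub in direction $k$ the coordinate $\xi_{k+1}$ is constant (indices are taken modulo $4$); put the hub in $Z_i$ if this coordinate lies in $O_i$. Place the other binding vertices one at a time, so that
\begin{equation}\label{far}
\text{\parbox{0.8\textwidth}{any two neighbours of a page vertex lie in distinct, nonconsecutive segments.}}
\end{equation}
This is possible because $t>3\delta$. Order each segment arbitrarily, and insert after each vertex three new binding vertices, called \emph{spacers}, carrying the group $\Z/2$. Concatenating the segments gives the cycle $Z$.

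\medskip
\noindent\emph{Step 4: leaves.}
Give children to every binding vertex which is neither a hub nor an anchor. These children are called \emph{leaves}. For each leaf $v$ choose a point $\xi(v)\in\F_r^4$, let $B_v$ be the set of the four hubs through $\xi(v)$, and join $v$ to them. If the parent of $v$ lies in $Z_i$, we require these hubs to lie in $Z_{i+2}$, $Z_{i+4}$, $Z_{i+6}$, $Z_{i+8}$ respectively, so that \eqref{far} still holds. This completes the graph $\Theta$ and its vertex set $V_0$. Note that $\Theta$ has no triangles.

\medskip
\noindent\emph{Step 5: the sphere.}
The neighbours of a page vertex $y$ cut $Z$ into arcs. For each such arc $I$, cone off the cycle $I\cup\{y\}$ with a new vertex $c_{y,I}$. These cones form a triangulated disc $\Delta_y$ with boundary $Z$. Order the page vertices cyclically, write $y'$ for the successor of $y$, take two more new vertices $v_y^\pm$ for each $y$, and put
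$$
L=\bigcup_y\ \bigl(\Delta_y*v_y^-\bigr)\cup\bigl(\Delta_y*v_y^+\bigr)\cup\bigl(Z*[v_y^+,v_{y'}^-]\bigr).
$$
Let $V_1$ be the set of all $c_{y,I}$ and $v_y^\pm$. For each $v\in V_1$ choose a point $\xi(v)\in\F_r^4$ such that the four hubs through it are adjacent to $v$ in $L$, and let $B_v$ be the set of these hubs.

\begin{lemma}\label{choice}
For large $r$, the points $\xi(v)$ in Steps 4 and 5 can be chosen pairwise distinct, and such that $B_v\cap B_{v'}=\varnothing$ whenever $v,v'$ are leaves with the same parent or are adjacent vertices of $V_1$.
\end{lemma}

\begin{proof}
By \eqref{far}, every $v\in V_1$ is adjacent to a whole segment. So in both steps it suffices to put the four hubs into prescribed segments, that is, to put each coordinate of $\xi(v)$ into a prescribed set $O_i$. This leaves at least $\lfloor r/t\rfloor^4$ candidates. We choose the points one at a time. Only $O(r^3)$ points are ever used. Each $v$ is subject to boundedly many disjointness conditions, since page vertices have bounded degree in $\Theta$, and each such condition excludes at most $4r$ points.
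\end{proof}

We fix such a choice. The set $B_v$ is now defined for all vertices except the anchors and the vertices in the sets $A_u$.

\begin{lemma}\label{sphere}
The complex $L$ is a flag triangulation of $S^3$, and $\Theta$ is its full subcomplex on $V_0$. Every vertex of $V_1$ is adjacent to exactly one page vertex.
\end{lemma}

\begin{proof}
Consider the join of $Z$ with the cycle $\dots,v_y^-,y,v_y^+,v_{y'}^-,\dots$, which is a $3$-sphere. Replacing each disc $Z*y$ by $\Delta_y$, and likewise in the two cones over it, gives $L$. The discs $\Delta_y$ are flag, because $Z$ and the cycles $I\cup\{y\}$ have no chords and have length at least four. A clique of $L$ either contains a pair $v_y^+,v_{y'}^-$, in which case its other vertices lie in $Z$, or has all its vertices in one of the cones $\Delta_y*v_y^\pm$. In both cases it spans a simplex. The remaining assertions hold by construction.
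\end{proof}

\begin{definition}\label{blocks}
The \emph{joints} are the sets $A_u$ and the singletons of the other vertices of $V_0$. They partition $V_0$. The \emph{blocks} are the following unions of joints:
\begin{enumerate}[(a)]
\item the set $\theta$;
\item the sets $\{u\}\cup A_u$, for $u$ an anchor;
\item the sets $\{v\}\cup B_v$, for $v\in V_0$ such that $B_v$ is defined;
\item the sets $B_v$, for $v\in V_1$;
\item the edges of $Z$.
\end{enumerate}
We call the set in (c) \emph{the block of $v$}. Every edge of $\Theta$ lies in a block.
\end{definition}

\begin{lemma}\label{girth}
Every cycle in the incidence graph of joints and blocks passes through at least four blocks.
\end{lemma}

\begin{proof}
Suppose that a cycle passes through at most three blocks.

Assume first that one of them is of kind (e). Every edge of $Z$ contains a spacer, and a spacer lies only in two edges of $Z$ and in its own block. As the cycle does not contain four consecutive edges of $Z$, it passes from an edge $\{z',z\}$ to the block of a spacer $z$, and then to the block of a child $v$ of $z$. To close up we need $z'\in B_v$. This contradicts \eqref{far} for the page vertex $v$.

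Assume next that there is no block of kind (e), but one of kind (a) or (b). A cycle through $\{u\}\cup A_u$ also passes through $\theta$. On leaving $\theta$, the cycle enters a block which shares only one joint with $\theta$, and then a block of kind (c) which is disjoint from $\theta$. So it cannot close up.

There remain blocks of kinds (c) and (d). A joint of the cycle which is not a hub links the block of a vertex to that of its parent, and such links form a forest. A tree of this forest which is rooted at the block of a hub has only one incidence with a hub, so the cycle cannot visit it. In the other trees with more than one block, hubs occur only in the blocks of leaves. Thus, if the cycle uses a link, it consists of the blocks of two leaves, the block of their common parent, and a hub shared by the two leaves. This contradicts Lemma~\ref{choice}. If it uses no link, it gives two or three distinct points of $\F_r^4$ joined cyclically by distinct lines parallel to the axes, which is impossible.
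\end{proof}

\section{Construction of the group}

In this section we first assemble the groups $C_w$ into a group $\Lambda$ acting on a CAT(0) $2$-complex. We then add generators for the vertices of $V_1$ to obtain $G$.

For a joint $j$, let $C_j=C_w$ if $j=\{w\}$, and let $C_j$ be a copy of $F$ if $j=A_u$. To the blocks $b$ of kinds (a)--(e) we attach, in this order, the finite groups $\Lambda_b$ given by
$$
\prod_{\text{anchors}}F\times\prod_{\text{cables}}E,\qquad C_u\times F,\qquad C_v\times Q,\qquad Q,\qquad C_z\times C_{z'} .
$$
Each $\Lambda_b$ contains the groups $C_j$, $j\subset b$, in the evident way, and is generated by them.

\begin{definition}
Let $\Lambda$ be the direct limit of the groups $\Lambda_b$ along the groups $C_j$. For $x\subset V$, let $\Lambda_x$ be the subgroup generated by the $C_w$ with $w\in x\cap V_0$. For $v\in V_1$ put $Q_v=\Lambda_{B_v}$.
\end{definition}

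The following lemma shows in particular that the two meanings of $\Lambda_b$ agree.

\begin{lemma}\label{rho}
There is a homomorphism $\rho$ from $\Lambda$ to a finite group which is injective on the group of every block, and which satisfies
\begin{equation}\label{meet}
\rho(\Lambda_x)\cap\rho(Q_v)=\rho(\Lambda_{x\cap B_v})
\end{equation}
for every simplex $x$ of $L$ and every $v\in V_1$. Consequently $\Lambda_x\cap Q_v=\Lambda_{x\cap B_v}$.
\end{lemma}

\begin{proof}
Let $U=\F_r[Q]^4$, and let $e_k$ be the element $N_{\langle q_k\rangle}$ of the $k$th summand. Then $q_k$ fixes $e_i$ if and only if $i=k$. Embed $\F_r^4$ in $U$ by $\xi\mapsto\sum\xi_ke_k$, and regard $U\rtimes Q$ as a group of affine maps of $U$. For a hub $h$ in direction $k$, send $q_k\in C_h$ to the affine map with linear part $q_k$ which fixes the line $h$ pointwise. This map fixes no other point of $\F_r^4$. For the four hubs through a point $\xi$, these assignments extend to an isomorphism from $Q$ onto the stabilizer of $\xi$.

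Every vertex of $V_0$ is exactly one of the following: a hub, a vertex of $\theta$, a child, or a spacer. Accordingly, let the target of $\rho$ be the product of $U\rtimes Q$, of $\Lambda_\theta$, of one copy of $Q$ for each set of four siblings, and of one copy of $\Z/2$ for each spacer. Map each $C_w$ to its own factor. The groups of kinds (a) and (d) embed in a single factor, and for the other kinds the two displayed factors of $\Lambda_b$ embed in different factors. So $\rho$ is well defined and injective on every $\Lambda_b$.

A simplex $x$ contains at most one hub, and $\rho(Q_v)$ is the stabilizer of $\xi(v)$ in the first factor. Hence the left side of \eqref{meet} is trivial unless $x$ contains a hub $h$ through $\xi(v)$, in which case it is $\rho(C_h)$. The last assertion follows because $x\cap V_0$ lies in a block.
\end{proof}

We now compare $\Lambda$ with a simpler group. Say that two distinct joints \emph{commute} if both lie in $\theta$, or if they contain adjacent vertices of $\Theta$. Let $\wt\Lambda$ be the graph product of the groups $C_j$ for this relation, and define its subgroups $\wt\Lambda_x$ as before. Commuting joints lie in a common block, and by Lemma~\ref{girth} two blocks share at most one joint. So $\wt\Lambda$ is the direct limit of the groups $\wt\Lambda_b$, and there is a natural surjection $\wt\Lambda\to\Lambda$. Lengths are measured with respect to the subgroups $C_j$. By Proposition~\ref{cablegroup} and Lemma~\ref{Q},
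\begin{equation}\label{deep}
\ker(\wt\Lambda_b\to\Lambda_b)\text{ has no nontrivial element of length at most }\ell .
\end{equation}

Let $\cY$ be the poset of pairs $(\lambda\Lambda_x,x)$, where $\lambda\in\Lambda$ and $x$ is empty, a joint or a block, ordered by inclusion in both entries. We call $x$ the \emph{type} of the pair, and identify the pairs of empty type with the elements of $\Lambda$. Let $Y$ be the realization of $\cY$. Make each triangle Euclidean, with angle $\pi/2$ at the vertex whose type is a joint and with two sides of length one. Define $\wt Y$ in the same way from $\wt\Lambda$.

\begin{proposition}\label{cat0}
The complexes $Y$ and $\wt Y$ are CAT(0). Moreover:
\begin{enumerate}[(i)]
\item if $b$ is a block, and $\mu,\nu\in\lambda\Lambda_b$ are joined in $Y$ by a path of $k$ edges which avoids the vertex $(\lambda\Lambda_b,b)$, then $\mu^{-1}\nu$ has length at most $2k$ in $\Lambda_b$;
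\item no nontrivial element of length at most $200$ lies in the kernel of $\wt\Lambda\to\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both complexes are the universal developments of simple complexes of groups over a cone. By \cite[II.12.28]{bh}, it suffices to check that the links in the local developments have no cycle shorter than $2\pi$. For the empty type, the link is the incidence graph with edges of length $\pi/4$, and Lemma~\ref{girth} applies. For a joint, it is a complete bipartite graph with edges of length $\pi/2$. For a block, it is the incidence graph of the elements of the block group and the cosets of the $C_j$, with edges of length $\pi/4$. A cycle with fewer than eight edges would give a trivial product of two or three nontrivial elements from distinct groups $C_j$. There is no such product in a graph product, nor, by \eqref{deep}, in $\Lambda_b$.

In a CAT(0) space, a geodesic segment that misses a point $p$ subtends an angle less than $\pi$ at $p$. If $p$ is a vertex, such an angle equals the distance in the link of $p$. Therefore:
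\begin{equation}\label{visual}
\text{\parbox{0.8\textwidth}{if a path of $k$ edges avoids a vertex $p$, then the directions from $p$ to its ends are at distance at most $k\pi$ in the link of $p$.}}
\end{equation}
In the link of $(\lambda\Lambda_b,b)$, the distance from $\mu$ to $\nu$ is $\pi/2$ times the length of $\mu^{-1}\nu$ in $\Lambda_b$. This proves (i).

For (ii), let $g\in\wt\Lambda$ be nontrivial of length at most $200$, and let $\gamma$ be the geodesic from $1$ to $g$ in $\wt Y$. The map $\wt Y\to Y$ is an isomorphism on the links of all points other than the block vertices. Let $p$ be a block vertex on $\gamma$. The ends of $\gamma$ are joined by a path of at most $400$ edges containing no block vertex. By \eqref{visual}, the two directions of $\gamma$ at $p$ are at a distance between $\pi$ and $400\pi$ in the link. On this link, the map to $Y$ is the quotient by the normal subgroup in \eqref{deep}, whose nontrivial elements move every point by at least $\ell\pi/2=500\pi$. So the images of the two directions are still at distance at least $\pi$. Hence $\gamma$ maps to a local geodesic of $Y$, and its ends have distinct images.
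\end{proof}

We can now define $G$. Let $\cP$ be the set of the following subsets of $V$, ordered by inclusion: the simplices of $L$ (including $\varnothing$), the joints, the blocks, and the sets $\{v\}\cup B_v$ for $v\in V_1$. Let $\cK$ be the poset of pairs $(\lambda\Lambda_x,x)$ with $\lambda\in\Lambda$ and $x\in\cP$. It contains $\cY$. Put
$$
S=\coprod_{v\in V_1}\Lambda/Q_v ,
$$
which we also regard as the set of vertices of $Y$ whose type is a block of kind (d). For $\kappa=(\lambda\Lambda_x,x)\in\cK$ define the finite set
$$
S(\kappa)=\{\mu Q_v\ :\ v\in x\cap V_1,\ \mu\in\lambda\Lambda_x\}\subset S .
$$

\begin{definition}\label{G}
Let $W$ be the right-angled Coxeter group generated by $S$, in which two generators commute if and only if they lie in a common set $S(\kappa)$. The group $\Lambda$ acts on $W$ by permuting $S$, and we put
$$
G=W\rtimes\Lambda .
$$
For $T\subset S$ let $W_T$ be the subgroup generated by $T$. For $x\in\cP$ let $G_x$ be the finite group $W_{S(\Lambda_x,x)}\rtimes\Lambda_x$.
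\end{definition}

The groups $G_x$ increase with $x$, and are nontrivial for $x\ne\varnothing$. We write $G_v$ for $G_{\{v\}}$. For $v\in V_0$ this is $C_v$. For $v\in V_1$ it has order two and is centralized by $Q_v$. Thus, whenever $B_v$ is defined, $G_v$ is centralized by $\Lambda_{B_v}\cong Q$. We also have
\begin{equation}\label{edges}
G_{\{v,w\}}=G_v\times G_w\quad\text{if $\{v,w\}$ is an edge of $\Theta$ or $w\in B_v$.}
\end{equation}

\begin{lemma}\label{finitequotient}
There is a homomorphism from $G$ to a finite group which is injective on every $G_x$.
\end{lemma}

\begin{proof}
Let $\overline S=\coprod_{v\in V_1}\rho(\Lambda)/\rho(Q_v)$, and take the natural map from $G$ to $(\Z/2)^{\overline S}\rtimes\rho(\Lambda)$. The map $\rho$ is injective on $\Lambda_x$. The set $S(\Lambda_x,x)$ injects into $\overline S$: this follows from \eqref{meet} if $x$ is a simplex, and otherwise the set has at most one element.
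\end{proof}

\section{The classifying space for proper actions}

Let $\cX$ be the poset of pairs $(gG_x,x)$ with $g\in G$ and $x\in\cP$, and let $X$ be its realization. In this section we show that $X$ is a model for $\uE G$. Following the method of \cite{davis} for reflection groups, we reduce this to a statement about the posets
$$
\cK_T=\{\kappa\in\cK\ :\ T\subset S(\kappa)\}.
$$
For two elements of $\cK$, we write $\kappa\cap\kappa'$ for the pair obtained by intersecting in both entries.

\begin{lemma}\label{key}
Let $T\subset S$ be a finite nonempty set of pairwise commuting generators. There is an element $\kappa_T\in\cK_T$ which is the only element of its type in $\cK_T$, and such that $\kappa\cap\kappa_T\in\cK_T$ for all $\kappa\in\cK_T$.
\end{lemma}

\begin{proof}
We are free to translate $T$ by elements of $\Lambda$. If $T=\{Q_v\}$, take $\kappa_T=(Q_v,\{v\}\cup B_v)$. Every other element of $\cK_T$ has the form $(\mu\Lambda_x,x)$, where $\mu\in Q_v$ and $x$ is a simplex containing $v$. The assertion then follows from Lemma~\ref{rho}.

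Now let $T=\{s_1,s_2,\dots\}$ have at least two elements, where $s_i$ is a coset of $Q_{v_i}$. If $S(\kappa)$ has more than one element, then the type of $\kappa$ is a simplex. In particular any two of the $v_i$ are equal or adjacent.

\medskip
\noindent\emph{Step 1: lifting to the graph product.}
For $i\ne i'$, call $(\mu,\mu')\in s_i\times s_{i'}$ a \emph{bridge} if $\mu^{-1}\mu'\in\Lambda_x$ for some simplex $x$ containing $v_i$ and $v_{i'}$. Any two members of $T$ are joined by a bridge. Since $\mu^{-1}\mu'$ has length at most two, the ends of a bridge are joined in $Y$ by a path of at most four edges containing no block vertex.

Let $\mu,\nu\in s_i$ be ends of bridges leading to $s_{i'}$ and $s_{i''}$. Using these two bridges, the vertices $s_{i'}$ and $s_{i''}$ of $Y$, and a bridge between them if $i'\ne i''$, we join $\mu$ to $\nu$ by a path of at most $16$ edges avoiding the vertex $s_i$. By Proposition~\ref{cat0}(i), $\mu^{-1}\nu$ has length at most $32$ in $Q_{v_i}$.

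Translate so that $1\in s_1$ is the end of a bridge. Then every end of a bridge has length at most $32+2+32=66$. By Proposition~\ref{cat0}(ii) it has a unique lift to $\wt\Lambda$ of length at most $66$, and relations of length at most $66+66+32$ remain true for the lifts. Write $P_i=\wt\Lambda_{B_{v_i}}$. It follows that the lifts of the ends in $s_i$ lie in a single coset $\wt s_i$ of $P_i$, which maps onto $s_i$, and that:
\begin{enumerate}[(1)]
\item any two cosets $\wt s_i,\wt s_{i'}$ are met by a coset of $\wt\Lambda_x$, for some simplex $x$ containing $v_i$ and $v_{i'}$;
\item for every $(\lambda\Lambda_x,x)\in\cK_T$, the coset $\lambda\Lambda_x$ is the image of a coset of $\wt\Lambda_x$ which meets all the $\wt s_i$.
\end{enumerate}

\medskip
\noindent\emph{Step 2: the poset $\cK_T$ is not empty.}
The cosets of the subgroups $\prod_{j\in J}C_j$, for $J$ a set of pairwise commuting joints, are the vertices of the standard CAT(0) cube complex of the graph product $\wt\Lambda$ \cite[Chapter~18]{davis}. The vertices that meet $\wt s_i$ span a subcomplex which is connected and whose vertex links are full, so it is convex. These subcomplexes meet pairwise by (1). By Helly's theorem for convex subcomplexes of a CAT(0) cube complex \cite{roller}, they have a common vertex. After a translation we may therefore write $\wt s_i=a_iP_i$, where all $a_i$ lie in one such product of commuting groups $C_j$.

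Let $p_j\colon\wt\Lambda\to C_j$ be the retraction killing all other joints. Call $j$ \emph{free for $i$} if $j\subset B_{v_i}$; only hubs can be free. If $j$ is not free for $i$, then $p_j$ is constant on $\wt s_i$. If it is free, we may change the $j$th coordinate of $a_i$ without changing $\wt s_i$. We use this as follows. If $j$ is free for all $i$, make all the $p_j(a_i)$ equal. Otherwise, give every free coordinate the value $p_j(a_{i'})$ of some index $i'$ for which $j$ is not free. Translate again so that $a_1=1$.

Let $J$ be the set of joints $j$ for which $i\mapsto p_j(a_i)$ is not constant. Its members commute pairwise. Say that $j$ \emph{distinguishes} $i$ and $i'$ if it is free for neither and $p_j(a_i)\ne p_j(a_{i'})$. Every $j\in J$ distinguishes some pair. Applying $p_j$, we see that
\begin{equation}\label{distinguish}
\text{\parbox{0.8\textwidth}{if $j$ distinguishes $i,i'$, and $x$ is a simplex such that a coset of $\wt\Lambda_x$ meets $\wt s_i$ and $\wt s_{i'}$, then $x\cap j$ is a single vertex $w$, and $p_j(a_i^{-1}a_{i'})\in C_w$.}}
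\end{equation}

We claim that each $j\in J$ contains a vertex $w_j$ which is adjacent to every $v_i$, and such that $p_j(a_i)\in C_{w_j}$ for all $i$. For each $i$, either $j$ is free for $i$, or $j$ distinguishes $i$ from another index. In both cases $v_i$ is adjacent to a vertex of $j$, in the second case by (1) and \eqref{distinguish}. This proves the claim if $j$ is a singleton. If $j=A_u$, then $j$ is never free, and the pairs that it distinguishes form a connected graph on the set of all indices. Each $v_i$ is adjacent to only one page vertex, by Lemma~\ref{sphere}. So the vertex $w$ given by (1) and \eqref{distinguish} is the same for all these pairs. As $a_1=1$, the claim follows.

Next, $w_j$ and $w_{j'}$ are adjacent for distinct $j,j'\in J$. If one of them is a hub, this holds because $j$ and $j'$ commute and no hub is adjacent to a set $A_u$. Otherwise neither joint is ever free. For two nonconstant functions on a set there is a pair of points at which both differ, so some pair is distinguished by both $j$ and $j'$. Now (1) and \eqref{distinguish} apply.

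Since $L$ is flag, the set $\sigma$ of all $w_j$ and all $v_i$ is a simplex. The $a_i$ lie in $\wt\Lambda_\sigma$, so $(\Lambda_\sigma,\sigma)\in\cK_T$.

\medskip
\noindent\emph{Step 3: the element $\kappa_T$.}
Let $\kappa\in\cK_T$ have type $x$. By (2), it is the image of a coset $\mu\wt\Lambda_x$ meeting every $\wt s_i$, and we may take $\mu\in\wt s_1=P_1$. By \eqref{distinguish} we have $x\supset\sigma$, so that $a_i\in\wt\Lambda_x$. For each $i$ there is an equation
\begin{equation}\label{coset}
\mu b_i=a_ic_i,\qquad b_i\in\wt\Lambda_x,\quad c_i\in P_i .
\end{equation}
Let $\varphi$ be the retraction of $\wt\Lambda$ onto $P_1$. It maps $\wt\Lambda_x$ into itself.

Suppose that $v_i\ne v_1$ for some $i$. Then $B_{v_i}\cap B_{v_1}=\varnothing$ by Lemma~\ref{choice}, so $\varphi(c_i)=1$, and \eqref{coset} gives $\mu\in\wt\Lambda_x$. Thus $(\Lambda_\sigma,\sigma)$ is the least element of $\cK_T$, and we take it as $\kappa_T$.

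Suppose finally that all $v_i$ are equal to $v$. Then $J$ is not empty and no member of $J$ lies in $B_v$, so $\varphi(a_i)=1$. Let $\psi$ be the retraction of $\wt\Lambda$ that kills the hubs of $B_v$. Applying $\varphi$ and $\psi$ to \eqref{coset} gives $c_i=\mu\varphi(b_i)$ and $a_i=\psi(b_i)$. In the abelian group $\wt\Lambda_x$ we have $b_i=\psi(b_i)\varphi(b_i)$. Substituting in \eqref{coset}, we obtain
$$
\mu a_i=a_i\mu\quad\text{for all } i .
$$
Let $j\in J$. Retracting onto $\langle P_1,C_j\rangle$, we see that $\mu$ commutes with a nontrivial element of $C_j$. By Lemma~\ref{girth}, $j$ commutes with at most one hub $h\in B_v$. So $\langle P_1,C_j\rangle$ is either $P_1*C_j$ or $P_1*_{C_h}(C_h\times C_j)$, and accordingly $\mu=1$ or $\mu\in C_h$.

Let $\eta$ be the set of hubs of $B_v$ which commute with every $j\in J$. It has at most one element, and we have shown that $\mu\in\wt\Lambda_\eta$. Since $L$ is flag, $\tau=\sigma\cup\eta$ is a simplex. Then $\kappa_T=(\Lambda_\tau,\tau)$ lies in $\cK_T$ and is the only element of type $\tau$ there. If $\eta\subset x$, then $\kappa\cap\kappa_T=\kappa_T$. Otherwise $\Lambda_x\cap\Lambda_\tau=\Lambda_\sigma$ by Lemma~\ref{rho}, so $\kappa\cap\kappa_T$ is the translate of $(\Lambda_\sigma,\sigma)$ by $\mu$. This lies in $\cK_T$, because $\mu$ fixes every coset $a_iP_1$.
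\end{proof}

\begin{proposition}\label{model}
The complex $X$ is a cocompact four-dimensional model for $\uE G$, and $G$ is virtually torsion-free.
\end{proposition}

\begin{proof}
We use two facts from \cite[Section~1]{quillen}. Comparable maps of posets are homotopic. A map of posets $f$ is a homotopy equivalence if every subposet $\{a: f(a)\ge c\}$ is contractible.

Let $T$ be a finite set of commuting generators, and let $H\le\Lambda$ be a finite group preserving $T$. We first show that $(\cK_T)^H$ is contractible. If $T\ne\varnothing$, then $H$ fixes $\kappa_T$, since $\Lambda$ preserves types. The inequalities $\kappa\ge\kappa\cap\kappa_T\le\kappa_T$ then give a contraction. If $T=\varnothing$, then $\cK_T=\cK$. Deform $\cK$ equivariantly onto $\cY$ in two steps. First replace the type $x$ by $x\cap V_0$, keeping the coset. Then enlarge each nonempty type to the smallest joint or block containing it, and enlarge the coset accordingly. Finally, $Y^H$ is nonempty and convex by Proposition~\ref{cat0} and \cite[II.2.8]{bh}.

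Let $\Sigma$ be the poset of cosets $gW_T$, where $g\in W$ and $T$ is a finite set of commuting generators. Its realization is the Davis complex of $W$, which is a CAT(0) cube complex \cite[Chapter~12]{davis}. By Lemma~\ref{key} every such $T$ lies in some $S(\kappa)$, so this complex is finite-dimensional and hence complete. The group $G$ acts on it by isometries. Thus $\Sigma^H$ is contractible for every finite $H\le G$.

By Definition~\ref{G}, we can identify $\cX$ with the poset of pairs $(gW_{S(\kappa)},\kappa)$, where $g\in W$ and $\kappa\in\cK$. The first entry gives a $G$-map $f\colon\cX\to\Sigma$. The second entry identifies $\{a: f(a)\ge gW_T\}$ with $\cK_T$. If a finite group $H\le G$ fixes $gW_T$, then it acts on this subposet through its image in $\Lambda$, and the fixed set is contractible by the above. Hence $\cX^H\to\Sigma^H$ is a homotopy equivalence, and $X^H$ is contractible.

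The stabilizers of $X$ are the conjugates of the finite groups $G_x$. The quotient $X/G=|\cP|$ is a finite complex of dimension four. Every finite subgroup of $G$ fixes a vertex of $X$, so the kernel of the homomorphism of Lemma~\ref{finitequotient} is torsion-free.
\end{proof}

\section{The two dimensions}

In this section we show that the homology of $X$ with coefficients in a system of coinvariants vanishes above degree two, and we deduce the main theorem.

Let $M$ be a $G$-module and write $M_x=M_{G_x}$. For a subposet $\mathcal A\subset\cP$, let $H_*(\mathcal A;M)$ be the homology of the complex
$$
C_k(\mathcal A;M)=\bigoplus_{x_0<\dots<x_k\text{ in }\mathcal A}M_{x_0}
$$
with the usual boundary map. Then
\begin{equation}\label{chains}
C_*(\cP;M)=C_*(X)\otimes_GM .
\end{equation}
We regard $L$ as the subposet of $\cP$ formed by its simplices, including $\varnothing$. We first dispose of the remaining elements.

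\begin{lemma}\label{relative}
One has $H_k(\cP,L;M)=0$ for $k\ge3$.
\end{lemma}

\begin{proof}
The elements of $\cP\setminus L$ fall into mutually incomparable clusters. One cluster consists of $\theta$ and all the sets $A_u$ and $\{u\}\cup A_u$. Each of the others consists of one set $\{v\}\cup B_v$, together with $B_v$ if $v\in V_1$. For a cluster $c$, let $\cP_c$ be the set of elements of $\cP$ contained in a member of $c$, and let $L_c=\cP_c\cap L$. Then
$$
C_*(\cP,L;M)=\bigoplus_cC_*(\cP_c,L_c;M).
$$

A poset with a greatest element has homology only in degree zero. This applies to $\cP_c$ for all clusters but the first. For the first cluster, $\cP_c$ is obtained from $\cP_{\le\theta}$ by attaching each $\cP_{\le\{u\}\cup A_u}$ along $\cP_{\le A_u}$. By the Mayer--Vietoris sequence, $H_k(\cP_c;M)=0$ for $k\ge2$ in every case. Each $L_c$ is the face poset of a graph, so its chain complex vanishes above degree two. It therefore suffices to show that $H_2(L_c;M)=0$.

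A $2$-chain of $L_c$ assigns an element $z_{w,e}\in M$ to each flag $\varnothing<\{w\}<e$. It is a cycle exactly when
$$
z_{w,e}+z_{w',e}=0\ \text{ for } e=\{w,w'\},\qquad \sum_{e\ni w}z_{w,e}=0,\qquad z_{w,e}\mapsto0\in M_{C_w}.
$$
The first two conditions say that $z$ is a flow on the graph with values in $M$. For all clusters but the first, the graph is a tree, so $z=0$.

For the first cluster, the graph consists of the cables and the edges from each anchor $u$ to $A_u$. Along the $i$th path of a cable the flow is constant. Its value dies in the coinvariants of each of $C_{i,1},\dots,C_{i,n_i}$, so it is zero by Proposition~\ref{cablegroup}(i) and Lemma~\ref{inject}. The remaining edges form a forest. Hence $z=0$ again.
\end{proof}

We now turn to the ball. The elimination of one vertex at a time in the next proof resembles the arguments of Davis and Okun \cite{do} for $\ell^2$-homology, but here it has to work for every module.

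\begin{lemma}\label{ball}
One has $H_k(L;M)=0$ for $k\ge3$.
\end{lemma}

\begin{proof}
The realization of the poset $L$ is a $4$-ball. It is subdivided into the dual cells $|L_{\ge x}|$, of dimension $4-|x|$, and the coefficient group is $M_x$ on the interior of such a cell. So $H_*(L;M)$ is computed by the augmented simplicial cochain complex
\begin{equation}\label{dual}
M\longrightarrow\bigoplus_{v\in V}M_{\{v\}}\longrightarrow\bigoplus_{e\text{ edge}}M_e\longrightarrow\cdots,
\end{equation}
with $M$ in homological degree four. The first map is injective, by Lemma~\ref{inject} applied to the vertices of a set $A_u$. Hence $H_4=0$.

Let $(m_v)$ be a cycle of degree three, and choose representatives $m_v\in M$. Then $m_v-m_w$ dies in $M_{\{v,w\}}$ for every edge $\{v,w\}$. Say that $v$ is \emph{cleared} if $m_v$ dies in $M_{\{v\}}$. We have to show that all vertices are cleared after a single element of $M$ has been subtracted from all the $m_v$. Lemma~\ref{inject}, applied to the module $M_{\{v\}}$, gives the following rule.
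\begin{equation}\label{rule}
\text{\parbox{0.8\textwidth}{Let $B\subset V_0$ be a set of cleared vertices whose groups centralize $G_v$ and form a separating family in $\Lambda_B$. If $m_v-m_w$ dies in $M_{G_v\times C_w}$ for all $w\in B$, then $v$ is cleared.}}
\end{equation}

Consider a cable from $a$ to $a'$. Summing along its $i$th path and using \eqref{edges}, we see that $m_a-m_{a'}$ dies in the coinvariants of $C_a\times C_{a'}\times R_i$. The $R_i$ form a separating family in a copy of $E$ which centralizes $C_a\times C_{a'}$. By Lemma~\ref{inject},
\begin{equation}\label{virtual}
m_a-m_{a'}\ \text{ dies in }\ M_{C_a\times C_{a'}} .
\end{equation}

By Example~\ref{abelian} we can write $1=\sum_{a'\in A_{u_2}}\alpha_{a'}N_{C_{a'}}$ in the commutative ring $\Z\Lambda_\theta$. Put
$$
m=\sum_{a'\in A_{u_2}}\alpha_{a'}N_{C_{a'}}m_{a'} .
$$
For $a\in A_{u_1}$ we have $m_a-m=\sum_{a'}\alpha_{a'}N_{C_{a'}}(m_a-m_{a'})$, which dies in $M_{C_a}$ by \eqref{virtual}. So after subtracting $m$ from every $m_v$, all vertices of $A_{u_1}$ are cleared. By \eqref{rule} and \eqref{virtual}, the vertices of $A_{u_2},A_{u_3},\dots$ are then cleared in turn. By \eqref{rule} and \eqref{edges} with $B=A_u$, so is every anchor $u$.

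Now apply \eqref{rule} with $B=B_v$, using Lemma~\ref{Q} and \eqref{edges}. This clears, in the following order:
\begin{enumerate}[(1)]
\item the children of the hubs;
\item the hubs;
\item the leaves and the vertices of $V_1$;
\item the remaining binding vertices;
\item the interior page vertices of the cables.
\end{enumerate}
This exhausts $V$. So \eqref{dual} is exact at its second term, and $H_3=0$.
\end{proof}

Proposition~\ref{model} and the last two lemmas now yield the result announced in the introduction.

\begin{theorem}\label{main}
The group $G$ of Definition~\ref{G} is virtually torsion-free, has a cocompact four-dimensional model for $\uE G$, and satisfies
$$
\vcd G=2,\qquad \ucd G=\ugd G=4 .
$$
For $m\ge1$, the group $G_m=G^m*\Z^{2m}$ is virtually torsion-free, has a cocompact model for $\uE G_m$, and satisfies $\vcd G_m=2m$ and $\ucd G_m=\ugd G_m=4m$.
\end{theorem}

\begin{proof}
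Let $\Gamma\le G$ be torsion-free of finite index. Then $C_*(X)$ is a resolution of $\Z$ by finitely generated free $\Z\Gamma$-modules. For every $\Gamma$-module $M'$, \eqref{chains} gives
$$
H_k(\Gamma;M')=H_k(\cP;\Z G\otimes_{\Z\Gamma}M'),
$$
and this vanishes for $k\ge3$ by Lemmas~\ref{relative} and~\ref{ball}. Hence the kernel of $C_1(X)\to C_0(X)$ is a flat $\Z\Gamma$-module. It is also finitely presented, so it is projective. Thus $\vcd G\le2$.

Let $X^{s}\subset X$ be the set of points with nontrivial stabilizer. Take the contravariant coefficient system whose value is the trivial module $\Q$ on the free orbit and zero on all other orbits. The Bredon cohomology of $X$ with these coefficients is
$$
H^*(X/G,X^s/G;\Q)=H^*(|\cP|,|\cP\setminus\{\varnothing\}|;\Q)\cong\wt H^{*-1}(|\cP\setminus\{\varnothing\}|;\Q).
$$
The complex $|\cP\setminus\{\varnothing\}|$ is three-dimensional and contains the barycentric subdivision of the $3$-sphere $L$. So this cohomology is nonzero in degree four. Together with Proposition~\ref{model} and \eqref{chain}, this gives $\ucd G=\ugd G=4$. If $\vcd G$ were at most one, then $G$ would act on a tree with finite stabilizers \cite{dunwoody}, and we would have $\ugd G\le1$. Hence $\vcd G=2$.

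The product $X^m$ is a cocompact model for $\uE G^m$ of dimension $4m$. Its quotient pair is the $m$th power of $(X/G,X^s/G)$, so the K\"unneth formula gives $\ucd G^m=4m$. Moreover $\vcd G^m=\cd\Gamma^m\le2m$. A tree of copies of $X^m$ and $\mathbb R^{2m}$ is a cocompact model for $\uE G_m$ of dimension $4m$, and $\ucd G_m\ge\ucd G^m$. Finally, the preimage of $\Gamma^m$ under the retraction $G_m\to G^m$ is a free product of $\Gamma^m$ and finitely many copies of $\Z^{2m}$. It is torsion-free of finite index and has cohomological dimension $2m$.
\end{proof}

\end{document}
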